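\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\HH}{HH}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
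\newcommand{\kQ}{\widehat{kQ}}
\newcommand{\Ctilde}{\widetilde{C}}

\begin{document}

\title{Jacobian algebras and algebras of global dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Jacobian algebra of every non-degenerate quiver with potential is a deformation of the completed tensor algebra of $\Ext^2_C(DC,C)$, for some finite dimensional algebra $C$ of global dimension at most two. Thus the description of cluster-tilted algebras as relation-extensions has a counterpart for every skew-symmetric cluster algebra. We find $C$ among the quotient algebras which are rigid as modules. We show that every such quotient of a Jacobian or 2-Calabi-Yau tilted algebra is Gorenstein of dimension at most two and stably 3-Calabi-Yau.
\end{abstract}

\maketitle

\section{Introduction}

The cluster-tilted algebras of \cite{BMR,CCS} are attached to the acyclic cluster algebras. They belong to two much larger classes. One consists of the 2-Calabi-Yau tilted algebras, which Keller and Reiten proved to be Gorenstein of dimension at most one and stably 3-Calabi-Yau \cite{KR}. The other consists of the Jacobian algebras of Derksen, Weyman and Zelevinsky \cite{DWZ}, which are available for every skew-symmetric cluster algebra.

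Much of what is known about cluster-tilted algebras rests on a theorem of Assem, Br\"ustle and Schiffler \cite{ABS}: each of them is the trivial extension $\Ctilde$ of a tilted algebra $C$ by the bimodule $E=\Ext^2_C(DC,C)$. The tilted algebras that occur are the quotients by the annihilators of local slices \cite{ABS2}. Assem, Schiffler and Serhiyenko \cite{ASS} showed that $\Ctilde$ is 2-Calabi-Yau tilted whenever $C$ is quasi-tilted, and in euclidean type they recovered all such $C$ from $\Ctilde$ by means of partition ideals. For an arbitrary $C$ of global dimension two, $\Ctilde$ is replaced by the tensor algebra of $E$, whose completion is Jacobian \cite{Am,K2}. To our knowledge, the way back from a Jacobian algebra to an algebra $C$ has been found only for special families, such as those of \cite{ART}, or when the potential comes with a suitable cut, as in \cite{BFPPT,HI}.

The aim of this paper is to find the way back in general. To this end, we study the finite dimensional quotients $C=B/I$ of a Jacobian or 2-Calabi-Yau tilted algebra $B$ for which $\Ext^1_B(C,C)=0$. We call them rigid quotients. They are exactly the quotients by annihilators of torsion classes, and they include those defined by local slices and by partition ideals. We prove that a quotient is rigid if and only if it is Gorenstein of dimension at most two and $I/I^2\cong\Ext^2_C(DC,C)$, and that it is then stably 3-Calabi-Yau, see Theorem \ref{thm rigid} below. The case $I=0$ is the theorem of Keller and Reiten. It follows that endomorphism algebras of $\tau$-tilting modules over 2-Calabi-Yau tilted algebras have the same two homological properties (Corollary \ref{cor tau}). We also obtain all quasi-tilted $C$ with $\Ctilde\cong B$, with no restriction on the type of $B$ (Corollary \ref{cor qt}).

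Next, we show that a sincere rigid quotient $C$ of finite global dimension puts the potential in a normal form, see Theorem \ref{thm potential}. After adding a trivial summand, it becomes the potential of the tensor algebra of $E$ plus a term which is quadratic in the generators of $E$.

Our main result (Theorem \ref{thm main}) is that such a quotient always exists when the potential is non-degenerate. No finiteness, grading or cut is assumed. Hence every such Jacobian algebra is the general member of a one-parameter family whose special member is the completed tensor algebra of $E$. The quotient also exists for 2-Calabi-Yau tilted algebras whose cluster-tilting objects have no loops. The algebra $C$ that we construct is quasi-hereditary, but it need not be triangular, and the quadratic term of the potential cannot be dropped in general (Example \ref{ex markov}).

The model for our construction is the work of Buan, Iyama, Reiten and Scott \cite{BIRS} one dimension lower. There, the quotient of a preprojective algebra attached to a Coxeter group element is Gorenstein and stably 2-Calabi-Yau, and it is hereditary for a Coxeter element. Our deformations differ from the deformed Calabi-Yau completions of \cite{K2}, which obtain a Jacobian algebra from the path algebra of its whole quiver.

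\section{Preliminaries}

\subsection{Notation}
We fix an algebraically closed field $k$ and write $D=\Hom_k(-,k)$. For a finite quiver $Q$, we denote by $\kQ$ the complete path algebra and by $\m$ its arrow ideal. Paths are composed from left to right. An algebra is a quotient of some $\kQ$, and ideals are two-sided and closed. An ideal of finite codimension contains a power of the radical, and so does its square. The letter $C$ always denotes a finite dimensional algebra, while $B$ may be infinite dimensional.

We write $\modu B$ for the category of finite dimensional right $B$-modules, and $S(x)$ for the simple module at a point $x$. A module $M$ is \emph{rigid} if $\Ext^1_B(M,M)=0$. A \emph{torsion-free class} is a subcategory $\calf$ closed under submodules and extensions. The corresponding torsion class is ${}^\perp\calf=\{M\mid\Hom_B(M,\calf)=0\}$. For $\tau$-tilting theory we refer to \cite{AIR}.

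The algebra $C$ is \emph{Gorenstein of dimension at most $d$} if it has injective dimension at most $d$ on both sides. A module $Z$ is then \emph{Cohen-Macaulay} if $\Ext^i_C(Z,C)=0$ for all $i>0$. Such modules embed in projectives, and their stable category is equivalent to the singularity category of $C$, see \cite{Bu}. We say that $C$ is \emph{stably 3-Calabi-Yau} if $\Ext^2_C(Z',Z)\cong D\Ext^1_C(Z,Z')$ bifunctorially for Cohen-Macaulay modules $Z,Z'$. Equivalently, the third power of the shift is a Serre functor on the singularity category.

An ideal $CeC$, with $e$ idempotent, is a \emph{heredity ideal} if it is a projective right module and $e(\rad C)e=0$. An algebra which can be reduced to zero by successively factoring out heredity ideals is \emph{quasi-hereditary}. It has finite global dimension \cite{DR}.

\subsection{Relation-extensions}
We set $E=\Ext^2_C(DC,C)$. This bimodule may be computed with right or with left modules, and it is isomorphic to $\Ext^2_{C^e}(C,C^e)$, where $C^e$ is the enveloping algebra. If $C$ has global dimension at most two, then $\Ctilde=C\ltimes E$ is its \emph{relation-extension}, and we write $\widehat T_CE=\prod_{m\ge0}E^{\otimes_C m}$.

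\begin{lem}\label{lem E}
If the right module $C$ has injective dimension at most two, then $\Hom_C(E,Y)\cong D\Ext^2_C(Y,C)$ for all $Y\in\modu C$. In particular, $\Hom_C(E,C)=0$.
\end{lem}

\begin{proof}
The left module $DC$ has a projective resolution $0\to P_2\to P_1\to P_0\to DC\to0$, and $E$ is the cokernel of $\Hom(P_1,C)\to\Hom(P_2,C)$. So $\Hom_C(E,Y)$ is the kernel of $Y\otimes_CP_2\to Y\otimes_CP_1$. This kernel is $\Tor_2^C(Y,DC)\cong D\Ext^2_C(Y,C)$.
\end{proof}

\subsection{Jacobian and 2-Calabi-Yau tilted algebras}\label{sect jac}
A \emph{potential} $W$ on $Q$ is a possibly infinite linear combination of oriented cycles of length at least two, taken up to cyclic equivalence. Loops and 2-cycles are allowed. The \emph{Jacobian algebra} $\Jac(Q,W)$ is the quotient of $\kQ$ by the ideal generated by the cyclic derivatives $\partial_aW$.

A \emph{right-equivalence} is an isomorphism of complete path algebras which fixes the points and matches the potentials. A quiver with potential is \emph{trivial} if its potential involves only cycles of length two and the cyclic derivatives span the space of arrows. Neither right-equivalence nor adding a trivial direct summand changes the Jacobian algebra. We call $(Q,W)$ \emph{non-degenerate} if neither $Q$ nor the quiver of any iterated mutation of $(Q,W)$ has loops or 2-cycles. If $k$ is uncountable, every quiver without loops and 2-cycles has a non-degenerate potential. For all this, see \cite{DWZ}.

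Let $B=\Jac(Q,W)$, and let $\cald$ be the derived category of dg modules with finite dimensional total cohomology over the complete Ginzburg dg algebra. We use two facts from \cite{K2,KY}, see also \cite{N}.
\begin{itemize}
\item[(J1)] The category $\cald$ is 3-Calabi-Yau and has a bounded $t$-structure with heart $\modu B$.
\item[(J2)] The \emph{tilt} of a heart $\cala$ at a rigid simple object $S$ is the heart generated under extensions by $S[1]$ and the objects $A\in\cala$ with $\Hom(A,S)=0$. If $(Q,W)$ is non-degenerate, then every heart obtained from $\modu B$ by a sequence of such tilts is equivalent to the module category of the Jacobian algebra of an iterated mutation of $(Q,W)$. In particular, all its simple objects are rigid.
\end{itemize}

A \emph{2-Calabi-Yau tilted algebra} is the endomorphism algebra $B=\End_\calc T$ of a basic cluster-tilting object in a Hom-finite Krull-Schmidt 2-Calabi-Yau triangulated category $\calc$. The functor $\Hom_\calc(T,-)$ induces an equivalence $\calc/[T[1]]\to\modu B$, see \cite{BMR,KR}. It also induces a bijection from basic cluster-tilting objects to basic support $\tau$-tilting modules \cite[Theorem 4.1]{AIR}.

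Both classes are closed under passing to opposite algebras. They share the following property.

\begin{lem}\label{lem CY}
Let $B$ be Jacobian or 2-Calabi-Yau tilted. For every exact sequence $0\to L\to M\to N\to0$ in $\modu B$ and every $Y\in\modu B$, there is an exact sequence
\[\Ext^1_B(M,Y)\to\Ext^1_B(L,Y)\to D\Ext^1_B(Y,N)\to D\Ext^1_B(Y,M),\]
which is natural in $Y$ and in the given sequence.
\end{lem}

\begin{proof}
If $B$ is Jacobian, apply $\Hom_\cald(-,Y)$ and use the isomorphism $\Hom_\cald(N,Y[2])\cong D\Ext^1_B(Y,N)$ given by (J1).

Let $B$ be 2-Calabi-Yau tilted. By \cite{KR}, it is Gorenstein of dimension at most one and stably 3-Calabi-Yau. By \cite{Bu}, the groups $\Ext^2_B$ may therefore be computed in the singularity category, whose morphism spaces we denote by $\Hom_{\rm sg}$. Take an exact sequence $0\to N'\to P\to N\to0$ with $P$ projective. Because $\Ext^2_B(Y,P)=0$, the natural map
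\[\Ext^1_B(Y,N)\to\Hom_{\rm sg}(Y,N[1])\cong\Ext^2_B(Y,N')\]
is surjective, and its kernel is the image of $\Ext^1_B(Y,P)$. So the Calabi-Yau duality identifies $\Ext^2_B(N,Y)$, naturally, with the space of linear forms on $\Ext^1_B(Y,N)$ which vanish on this image.

Define the middle map to be $\Ext^1_B(L,Y)\to\Ext^2_B(N,Y)\subseteq D\Ext^1_B(Y,N)$. We obtain a complex which is exact at $\Ext^1_B(L,Y)$. Consider a linear form on $\Ext^1_B(Y,N)$ vanishing on the image of $\Ext^1_B(Y,M)$. It lies in $\Ext^2_B(N,Y)$, since $P\to N$ factors through $M$. Its image in $\Ext^2_B(M,Y)$ is zero, so it comes from $\Ext^1_B(L,Y)$.
\end{proof}

\section{From algebras of global dimension two to Jacobian algebras}

The following example shows what a general statement has to look like.

\begin{example}\label{ex cycle}
Let $Q$ be the oriented cycle
\[1\xrightarrow{\ \alpha\ }2\xrightarrow{\ \beta\ }3\xrightarrow{\ \gamma\ }4\xrightarrow{\ \delta\ }1\]
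and $W=\alpha\beta\gamma\delta$. Then $B=\Jac(Q,W)$ is cluster-tilted of type $\mathbb{D}_4$, and it is the relation-extension of $B/\langle\gamma\rangle$.

The quotient $C'=B/\langle\beta\gamma,\delta\alpha\rangle$ also has global dimension two, and the ideal $\langle\beta\gamma,\delta\alpha\rangle$ is isomorphic to $\Ext^2_{C'}(DC',C')$. Yet $B$ is not the relation-extension of $C'$, because the latter has two additional arrows $X\colon2\to4$ and $Y\colon4\to2$. On the enlarged quiver, the potential $X\delta\alpha+Y\beta\gamma$ has an infinite dimensional Jacobian algebra. But one quadratic term brings us back to $B$, because
\[X\delta\alpha+Y\beta\gamma-XY=W-(X-\beta\gamma)(Y-\delta\alpha)\]
up to cyclic equivalence.
\end{example}

Let $C=\kQ/K$ have global dimension at most two, with $K\subseteq\m$. We do not require that $K\subseteq\m^2$. A \emph{minimal system of generators} of $K$ is a family $w_1,\dots,w_r$, each lying in some $e_iKe_j$, whose classes form a basis of $K/(\m K+K\m)$. Let $V$ be the span of the arrows. There is a standard exact sequence of $C$-$C$-bimodules
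\begin{equation}\label{eq res}
0\to K/K^2\to C\otimes V\otimes C\to C\otimes C\to C\to0,
\end{equation}
with tensor products taken over $k^{Q_0}$, see for instance \cite{BK}. The first map is induced by sending a path to the sum of the $p\otimes a\otimes q$ over all its factorizations $paq$ with $a$ an arrow. The projective dimension of the bimodule $C$ equals the global dimension of $C$. Hence $K/K^2$ is projective: it is the direct sum of one copy of $Ce_i\otimes_ke_jC$ for each generator $w_s\in e_iKe_j$.

\begin{definition}
Let $Q^+$ be obtained from $Q$ by adding a \emph{new arrow} $X_s\colon j\to i$ for each generator $w_s\in e_iKe_j$. We set
\[W_C=\sum_sX_sw_s.\]
A \emph{deformation} of $W_C$ is a potential $W_C+\Psi$ on $Q^+$ such that every cycle of $\Psi$ contains at least two occurrences of new arrows.
\end{definition}

\begin{definition}
A \emph{rigid quotient} of an algebra $B$ is a finite dimensional quotient algebra $C=B/I$ which is rigid as a right $B$-module. It is \emph{sincere} if $I\subseteq\rad B$.
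\end{definition}

For any ideal $I$ of finite codimension and any module $N$ over $C=B/I$, there is a natural isomorphism
\begin{equation}\label{eq conormal}
\Ext^1_B(C,N)\cong\Hom_C(I/I^2,N).
\end{equation}
Indeed, the extensions in question are $B/I^2$-modules, and it suffices to apply $\Hom(-,N)$ to $0\to I/I^2\to B/I^2\to C\to0$.

Part (a) of the next proposition is known, see \cite[Section 6]{K2}.

\begin{prop}\label{prop def}
Let $C$ have global dimension at most two.
\begin{itemize}
\item[(a)] $\Jac(Q^+,W_C)\cong\widehat T_CE$.
\item[(b)] $C$ is a sincere rigid quotient of the Jacobian algebra of every deformation of $W_C$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Applying $\Hom_{C^e}(-,C^e)$ to \eqref{eq res} presents the bimodule $E$ by the generators $X_s$ and the relations $\partial_aW_C$, for $a\in Q_1$. The other cyclic derivatives are $\partial_{X_s}W_C=w_s$, and they define $C$.

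(b) Let $I$ be the ideal of $B=\Jac(Q^+,W_C+\Psi)$ generated by the new arrows. Then $B/I=C$. For $a\in Q_1$, the image of $\partial_a\Psi$ lies in $I^2$, so $I/I^2$ is a quotient of $E$. Now apply Lemma \ref{lem E} and \eqref{eq conormal}.
\end{proof}

\section{Rigid quotients}

In this section, $B$ is Jacobian or 2-Calabi-Yau tilted. We write $\Omega$ for syzygies of $C$-modules.

\begin{lem}\label{lem key}
Let $C=B/I$ be a rigid quotient, and let $\calf$ consist of the $C$-modules $N$ with $\Ext^1_B(C,N)=0$.
\begin{itemize}
\item[(a)] $\calf$ is a torsion-free class in $\modu B$ which contains $C$.
\item[(b)] $\Ext^1_C(M,N)=\Ext^1_B(M,N)$ for all $M\in\modu C$ and $N\in\calf$.
\item[(c)] Let $M,N$ be as in \textup{(b)}, and let $P\to M$ be a projective cover in $\modu C$. There is an exact sequence
\[0\to\Ext^2_C(M,N)\to D\Ext^1_B(N,M)\to D\Ext^1_B(N,P),\]
whose first map is natural in $M$ and $N$.
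\end{itemize}
\end{lem}

\begin{proof}
Let $0\to N\to Y\to M\to0$ be an extension of $B$-modules. Its pullback along $P\to M$ splits, because $\Ext^1_B(P,N)=0$. So $Y$ is a quotient of $N\oplus P$, and hence a $C$-module. This proves (b), and (a) follows from (b) and \eqref{eq conormal}.

For (c), apply Lemma \ref{lem CY} to $0\to\Omega M\to P\to M\to0$ and $N$. The first term $\Ext^1_B(P,N)$ is zero. By (b), the second is $\Ext^1_C(\Omega M,N)\cong\Ext^2_C(M,N)$.
\end{proof}

\begin{thm}\label{thm rigid}
Let $B$ be Jacobian or 2-Calabi-Yau tilted, let $I$ be an ideal of finite codimension, and let $C=B/I$. The following are equivalent.
\begin{itemize}
\item[(a)] $C$ is a rigid quotient.
\item[(b)] $I$ is the annihilator of a torsion-free class in $\modu B$.
\item[(c)] $I$ is the annihilator of a torsion class in $\modu B$.
\item[(d)] $C$ is Gorenstein of dimension at most two, and $I/I^2\cong\Ext^2_C(DC,C)$ as $C$-$C$-bimodules.
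\end{itemize}
If these conditions hold, then $C$ is stably 3-Calabi-Yau.
\end{thm}

\begin{proof}
By Lemma \ref{lem key}(a), (a) implies (b). Conversely, let $I$ be the annihilator of a torsion-free class. Then $C$ embeds in a finite direct sum of modules of this class, so it belongs to the class. So does every self-extension of $C$, which is therefore a $C$-module and splits. Thus (b) implies (a). By Lemma \ref{lem E} and \eqref{eq conormal}, (d) implies (a).

Assume (a), and let $\calf$ be as in Lemma \ref{lem key}. It contains all submodules of projective $C$-modules. For every $C$-module $M$, Lemma \ref{lem key}(c) gives
\[\Ext^3_C(M,C)\cong\Ext^2_C(\Omega M,C)\subseteq D\Ext^1_B(C,\Omega M)=0.\]
So the right module $C$ has injective dimension at most two.

Now let $Z,Z'\in\calf$, and suppose that $\Ext^1_C(Z,C)=0$. Then $\Ext^1_B(Z,P)=0$ for all projective $C$-modules $P$, by Lemma \ref{lem key}(b). Hence parts (b) and (c) of that lemma give a bifunctorial isomorphism
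\begin{equation}\label{eq CY}
\Ext^2_C(Z',Z)\cong D\Ext^1_C(Z,Z').
\end{equation}

We use this to bound the projective dimension of the right module $DC$. Let $P_0\to DC$ be a projective cover, and put $Z=\Omega^2DC$ and $Z'=\Omega Z$. By the bound already proved, $\Ext^i_C(Z,C)=0=\Ext^i_C(Z',C)$ for all $i>0$. Therefore
\[\Ext^2_C(Z',Z)\cong\Ext^1_C(Z',\Omega DC)\cong\operatorname{Coker}\big(\Hom_C(Z',P_0)\to\Hom_C(Z',DC)\big).\]
The module $Z'$ embeds in a projective module. Every morphism from $Z'$ to the injective module $DC$ extends to this projective module, and then lifts to $P_0$. So the cokernel is zero. By \eqref{eq CY}, we get $\Ext^1_C(Z,\Omega Z)=0$, and $Z$ is projective. Thus $C$ is Gorenstein of dimension at most two. Since \eqref{eq CY} applies to all Cohen-Macaulay modules, $C$ is stably 3-Calabi-Yau.

Next, take $M=DC$ and $N=C$ in Lemma \ref{lem key}(c). The last term vanishes, so \eqref{eq conormal} yields
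\[\Ext^2_C(DC,C)\cong D\Ext^1_B(C,DC)\cong D\Hom_C(I/I^2,DC)\cong I/I^2.\]
These isomorphisms commute with the endomorphisms of $C$ and of $DC$, so they are isomorphisms of bimodules. This proves (d).

Finally, (c) for $B$ is equivalent to (b) for $B^{\rm op}$, by the duality $D$. Because (d) is left-right symmetric, (c) is equivalent to the other conditions.
\end{proof}

In particular, the global dimension of a rigid quotient is either infinite or at most two.

\begin{cor}\label{cor tau}
Let $B$ be 2-Calabi-Yau tilted and $M$ a basic support $\tau$-tilting $B$-module. Then both $B/\Ann M$ and $\End_BM$ are Gorenstein of dimension at most two and stably 3-Calabi-Yau.
\end{cor}

\begin{proof}
The ideal $\Ann M$ is the annihilator of the torsion class $\Fac M$, so the theorem applies to the first algebra.

Write $B=\End_\calc T$ and $M=\Hom_\calc(T,X)$ with $X$ cluster-tilting. Then $\End_BM=B'/I'$, where $B'=\End_\calc X$ and $I'$ consists of the morphisms factoring through $\add T[1]$. The $B'$-module $U=\Hom_\calc(X,T[1])$ is support $\tau$-tilting, so $\Fac U$ is a torsion class. Because $\Hom_\calc(X,-)$ is full, $I'$ is the trace of $U$ in $B'$, that is, the torsion submodule of $B'$. Hence $I'$ is the annihilator of the corresponding torsion-free class, and the theorem applies to $B'/I'$.
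\end{proof}

For cluster-tilted $B$ of euclidean type, the quasi-tilted algebras $C$ with $\Ctilde\cong B$ are described in \cite[Theorem 6.3]{ASS}. The next corollary describes them for every $B$.

\begin{cor}\label{cor qt}
Let $B$ be Jacobian or 2-Calabi-Yau tilted, and let $C$ be quasi-tilted. Then $\Ctilde\cong B$ if and only if $C$ is isomorphic to a sincere rigid quotient of $B$.
\end{cor}

\begin{proof}
By Lemma \ref{lem E} and \eqref{eq conormal}, $C$ is a sincere rigid quotient of $\Ctilde$.

Conversely, let $C=B/I$ be sincere and rigid. By \cite{HRS}, $C$ has global dimension at most two, and each indecomposable $C$-module has projective or injective dimension at most one. Every indecomposable summand of the right module $E$ has projective dimension two, by Lemma \ref{lem E}. So $E$ has injective dimension at most one, and
\[E\otimes_CE\cong\Ext^2_C(DC,E)=0.\]
Because $I/I^2\cong E$, we get $I^2=I^3$, and hence $I^2=0$. Thus $B$ is a square-zero extension of $C$ by $E$. Its class lies in the Hochschild cohomology group
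\[H^2(C,E)\cong\Ext^2_{C^e}(C,C^e)\otimes_{C^e}E,\]
which is a quotient of $E\otimes_CE=0$. So the extension splits.
\end{proof}

\section{Potentials}

This section proves a converse to Proposition \ref{prop def}(b). The first step of the proof follows the idea of computing cyclic homology from a free presentation, see \cite{Qu}. The last step adapts the proof of the splitting theorem of \cite{DWZ}.

\begin{thm}\label{thm potential}
Let $B=\Jac(Q,W)$, and let $C=B/I=\kQ/K$ be a sincere rigid quotient of finite global dimension. Then $C$ has global dimension at most two. Moreover, there exist a minimal system of generators $w_1,\dots,w_r$ of $K$ and a potential $\Psi$ on $Q^+$ such that:
\begin{itemize}
\item[(a)] every cycle of $\Psi$ contains exactly two occurrences of new arrows;
\item[(b)] $(Q^+,W_C+\Psi)$ is right-equivalent to the direct sum of $(Q,W)$ and a trivial quiver with potential;
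\item[(c)] $\Jac(Q^+,W_C+t\Psi)$ is isomorphic to $B$ for every nonzero $t\in k$, and to $\widehat T_CE$ for $t=0$.
\end{itemize}
\end{thm}

\begin{proof}
The bound on the global dimension follows from Theorem \ref{thm rigid}. Put $F=\kQ$.

\smallskip
\emph{Step 1. The potential $W$ is cyclically equivalent to an element of $K^2$.}
Because $C$ has finite global dimension, it has the same Hochschild homology as $C/\rad C$, see \cite[Section 2.5]{K1}. In degree zero, this says that $\rad C=[C,C]$. So, after adding commutators to $W$, we may assume that $W\in K$.

In degree two, it says that $\HH_2(C)=0$. We compute this group with the projective resolution \eqref{eq res}, and find that the map
\[K/(K^2+[F,K])\to\bigoplus_{a\in Q_1}C,\qquad f\mapsto(\partial_af+K)_a,\]
is injective. All $\partial_aW$ lie in $K$, because $C$ is a quotient of $B$. Hence $W\in K^2+[F,K]$.

\smallskip
\emph{Step 2. The generators $w_s$.}
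Choose a minimal system of generators $x_s\in e_{i_s}Ke_{j_s}$ of $K$, where $1\le s\le r$. Let $Q^+$ be obtained from $Q$ by adding arrows $X_s\colon i_s\to j_s$. For $f\in\widehat{kQ^+}$, write $f(x)\in F$ for the result of substituting $x_s$ for each $X_s$. By Step 1, there is a potential $\Phi$ on $Q^+$, each of whose cycles contains exactly two occurrences of new arrows, such that $W$ is cyclically equivalent to $\Phi(x)$. Define
\[w_s=(\partial_{X_s}\Phi)(x)\in e_{j_s}Ke_{i_s}.\]
We claim that the $w_s$ again form a minimal system of generators of $K$.

Let $K'$ be the ideal generated by $K^2$ and the $w_s$. By the chain rule for cyclic derivatives, $\partial_aW$ is the sum of $(\partial_a\Phi)(x)\in K^2$ and an element of the ideal generated by the $w_s$. So $K'$ contains all $\partial_aW$, and $K/K'$ is a quotient of $I/I^2$. Since $C$ is rigid, \eqref{eq conormal} gives
\begin{equation}\label{eq coker}
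\Hom_C(K/K',C)=0.
\end{equation}
Now $K/K'$ is the cokernel of the bimodule morphism
\[q\colon\bigoplus_sCe_{j_s}\otimes_ke_{i_s}C\longrightarrow K/K^2\cong\bigoplus_sCe_{i_s}\otimes_ke_{j_s}C\]
which sends the $s$-th generator to $w_s$. Regard $q$ as a morphism of projective right modules. By \eqref{eq coker}, $\Hom_C(q,C)$ is injective. But
\[\dim\Hom_C(Ce_i\otimes_ke_jC,\,C)=\dim Ce_i\cdot\dim Ce_j\]
is symmetric in $i$ and $j$. Hence $\Hom_C(q,C)$ is bijective, and therefore so is $q$. This proves the claim. It also shows that $Q^+$ is the quiver attached to the system $(w_s)$ in Section 3.

Let $\Phi_0$ be the part of $\Phi$ made of cycles of length two. It involves only new arrows, and $w_s\equiv(\partial_{X_s}\Phi_0)(x)$ modulo $\m K+K\m$. By the claim, the $\partial_{X_s}\Phi_0$ form a basis of the span of the new arrows. So $\Phi_0$ is a trivial potential on the quiver formed by the new arrows.

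\smallskip
\emph{Step 3. Two changes of variables.}
Consider the potential $W-\Phi$ on $Q^+$. Because $x_s\in\m$, the substitution $X_s\mapsto x_s-X_s$ is an automorphism of $\widehat{kQ^+}$. Because $\Phi$ is quadratic in the new arrows, it transforms $W-\Phi$ into
\[W-\Big(\Phi(x)-\sum_sX_sw_s+\Phi\Big)=W_C-\Phi,\]
up to cyclic equivalence. We take $\Psi=-\Phi$, so that (a) holds.

On the other hand, some automorphism fixing the arrows of $Q$ transforms $\Phi$ into $\Phi_0$. Indeed, consider a potential $\Phi_0+R$, where every cycle of $R$ has length at least $d\ge3$ and contains at least two occurrences of new arrows. Since the $\partial_{X_s}\Phi_0$ span the new arrows, we can write $R$, up to cyclic equivalence, as $\sum_sR_s\,\partial_{X_s}\Phi_0$. Here every path in $R_s$ has length at least $d-1$ and contains a new arrow. The substitution $X_s\mapsto X_s-R_s$ produces a potential $\Phi_0+R'$ of the same kind, with $d$ replaced by $2d-2>d$. We iterate, and the composites of these substitutions converge to the required automorphism. Hence $W-\Phi$ is right-equivalent to $W-\Phi_0$. This proves (b).

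For $t\ne0$, the substitution $X_s\mapsto t^{-1}X_s$ transforms $W_C+t\Psi$ into $t^{-1}(W_C+\Psi)$. So (c) follows from (b) and Proposition \ref{prop def}(a).
\end{proof}

\section{From Jacobian algebras to algebras of global dimension two}

It remains to construct a sincere rigid quotient of finite global dimension. We do this by enlarging a torsion-free class one point at a time. The modules $\Delta$ below are the duals of minimal extending modules in the sense of \cite{BCZ}. In the first two lemmas, $B$ is any algebra.

\begin{lem}\label{lem delta}
Let $\calf$ be a torsion-free class in $\modu B$ whose annihilator $I$ has finite codimension. Let $x$ be a point such that $e_x\in I$.
\begin{itemize}
\item[(a)] There is a module $\Delta$ with top $S(x)$ such that $\rad\Delta\in\calf$ and $\Ext^1_B(\Delta,\calf)=0$.
\item[(b)] The closure $\calf'$ of $\calf\cup\{\Delta\}$ under extensions is a torsion-free class. Every module of $\calf'$ which is not in $\calf$ has a submodule isomorphic to $\Delta$.
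\end{itemize}
\end{lem}

\begin{proof}
(a) Consider the modules $L$ with top $S(x)$ and $\rad L\in\calf$. The module $S(x)$ is one of them. Their dimensions are bounded, because $\rad L$ is a $B/I$-module generated by at most as many elements as there are arrows starting at $x$. Let $\Delta$ be one of maximal dimension.

Let $0\to N\to Y\to\Delta\to0$ be exact, with $N\in\calf$. Choose $y\in Ye_x$ mapping to a generator of $\Delta$, and put $L=yB$. Then $L$ has top $S(x)$. Its radical is contained in the preimage of $\rad\Delta$, so it lies in $\calf$. By maximality, the surjection $L\to\Delta$ is bijective. So the sequence splits.

(b) The class $\calf\cup\{\Delta\}$ is closed under submodules, hence so is $\calf'$. A module of $\calf'$ which is not in $\calf$ has a filtration with factors in $\calf\cup\{\Delta\}$ in which $\Delta$ occurs. The submodule below the lowest factor $\Delta$ belongs to $\calf$. By (a), this factor lifts to a submodule.
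\end{proof}

\begin{lem}\label{lem heredity}
With the above notation, assume that $\Delta$ is rigid. Then the annihilator $I'$ of $\calf'$ has finite codimension. In the algebra $C'=B/I'$, the ideal $C'e_xC'$ is a nonzero heredity ideal, and $C'/C'e_xC'=B/I$.
\end{lem}

\begin{proof}
We now have $\Ext^1_B(\Delta,\calf')=0$. By induction on the length of a filtration, every $Y\in\calf'$ fits into an exact sequence
\[0\to\Delta^m\to Y\to N\to0\qquad\text{with }N\in\calf.\]
Therefore $I'$ contains $I\cdot\Ann\Delta$, and so has finite codimension. Consequently $C'$ embeds in a module of $\calf'$, and we may take $Y=C'$.

Since $Ne_x=0$ and $\Delta$ is generated by $\Delta e_x$, the submodule $\Delta^m$ equals $C'e_xC'$. Thus $C'/C'e_xC'$ lies in $\calf$ and is annihilated by $I$. As $I$ contains both $I'$ and $e_x$, this quotient is $B/I$.

The module $e_xC'$ is nonzero, because $\Delta e_x\ne0$. It is a direct summand of $C'e_xC'\cong\Delta^m$, so $e_xC'\cong\Delta$. Hence $C'e_xC'$ is projective, and $e_xC'e_x\cong\Delta e_x$ is one-dimensional.
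\end{proof}

From now on, we assume that one of the following holds.
\begin{itemize}
\item[(i)] $B=\Jac(Q,W)$, where $(Q,W)$ is non-degenerate.
\item[(ii)] $B=\End_\calc T$ is 2-Calabi-Yau tilted, and no basic cluster-tilting object of $\calc$ has a loop in the quiver of its endomorphism algebra.
\end{itemize}
We number the points $1,\dots,n$ in any order, and put $\calf_0=0$. Suppose that $\calf_{\ell-1}$ is defined, is supported on the points $1,\dots,\ell-1$ and has an annihilator of finite codimension. We let $\Delta_\ell$ and $\calf_\ell$ be the module and the class obtained from Lemma \ref{lem delta} for $\calf=\calf_{\ell-1}$ and $x=\ell$. By Lemma \ref{lem heredity}, the construction can be continued as long as the modules $\Delta_\ell$ are rigid.

\begin{lem}\label{lem noloop}
Each module $\Delta_\ell$ is rigid.
\end{lem}

\begin{proof}
We use induction on $\ell$. Put $\calt_\ell={}^\perp\calf_\ell$ and $\Delta=\Delta_\ell$. Because its top is $S(\ell)$, the module $\Delta$ lies in $\calt_{\ell-1}$. Its proper submodules lie in $\calf_{\ell-1}$. Hence every nonzero morphism from a module of $\calt_{\ell-1}$ to $\Delta$ is surjective.

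\smallskip
Case (i). Let $\cala_\ell$ be the heart in $\cald$ generated under extensions by $\calf_\ell[1]$ and $\calt_\ell$, see \cite{HRS}. We include in the induction the statement that $\cala_\ell$ is obtained from $\cala_0=\modu B$ by a sequence of tilts.

We first show that $\Delta$ is simple in $\cala_{\ell-1}$. Let $0\to U\to\Delta\to V\to0$ be exact in $\cala_{\ell-1}$. Taking cohomology, we find that $U\in\calt_{\ell-1}$ and that there is an exact sequence of modules
\[0\to H^{-1}V\to U\to\Delta\to H^0V\to0\]
with $H^{-1}V\in\calf_{\ell-1}$. If the middle map is zero, then $U\in\calt_{\ell-1}\cap\calf_{\ell-1}=0$. Otherwise it is surjective, so $H^0V=0$, and it splits by Lemma \ref{lem delta}(a). Then $H^{-1}V\in\calt_{\ell-1}\cap\calf_{\ell-1}=0$, and so $V=0$.

By (J2), the simple object $\Delta$ is rigid. The tilt of $\cala_{\ell-1}$ at $\Delta$ contains $\Delta[1]$, $\calf_{\ell-1}[1]$ and $\calt_\ell$, so it contains $\cala_\ell$. Two hearts of bounded $t$-structures, one contained in the other, are equal. This completes the induction in case (i).

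\smallskip
Case (ii). We include in the induction the statement that $\calt_\ell$ is functorially finite. So $\calt_{\ell-1}=\Fac M$ for a basic support $\tau$-tilting module $M$. By \cite[Theorem 3.1]{DIJ}, a torsion class properly contained in $\Fac M$ is contained in the torsion class of a left mutation of $M$. By Lemma \ref{lem delta}(b), no torsion class lies strictly between $\calt_\ell$ and $\calt_{\ell-1}$. Therefore $\calt_\ell$ is the torsion class of a left mutation. That is, $M=M'\oplus U$ with $M'$ indecomposable and $\calt_\ell=\Fac U$. In particular, $\calt_\ell$ is functorially finite, and $\Hom_B(U,\calf_\ell)=0$.

The cluster-tilting object corresponding to $M$ has no loops. So every non-invertible endomorphism of $M'$ factors through $\add U$. Let $tM'\in\Fac U$ be the torsion submodule of $M'$ with respect to $\calt_\ell$, and let $G=M'/tM'$. We claim that $G\cong\Delta$.

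Because $\Delta\in\Fac M$ and $\Hom_B(U,\Delta)=0$, there is a nonzero morphism $M'\to\Delta$. It factors through $G$, so $G\neq0$. Now $G$ lies in both $\calf_\ell$ and $\calt_{\ell-1}$, so it contains $\Delta$, by Lemma \ref{lem delta}(b). The nonzero composite $g\colon M'\to\Delta\subseteq G$ lifts to an endomorphism $h$ of $M'$, because $\Ext^1_B(M',\Fac M)=0$. Since $\Hom_B(U,G)=0$, the morphism $h$ does not factor through $\add U$, so it is invertible. Hence $g$ is surjective, which proves the claim.

Finally, let $0\to\Delta\to Y\to\Delta\to0$ be exact. The projection $M'\to G\cong\Delta$ lifts to $Y$, because $\Ext^1_B(M',\Delta)=0$. The lift vanishes on $tM'$, because $Y\in\calf_\ell$. So the sequence splits.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm main}
Let $B$ satisfy \textup{(i)} or \textup{(ii)}. Then there is an ideal $I\subseteq\rad B$ such that $C=B/I$ is a finite dimensional quasi-hereditary algebra of global dimension at most two, and
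\[I/I^2\cong\Ext^2_C(DC,C)\]
as $C$-$C$-bimodules.

In case \textup{(i)}, the direct sum of $(Q,W)$ and a suitable trivial quiver with potential is right-equivalent to a deformation $(Q^+,W_C+\Psi)$ of $W_C$, with $\Psi$ quadratic in the new arrows. Moreover,
\[\Jac(Q^+,W_C+t\Psi)\cong
\begin{cases}
B&\text{if }t\ne0,\\
\widehat T_C\Ext^2_C(DC,C)&\text{if }t=0.
\end{cases}\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem heredity} and \ref{lem noloop}, all the classes $\calf_0\subset\dots\subset\calf_n$ are defined. Each algebra $C_\ell=B/\Ann\calf_\ell$ is finite dimensional and has a heredity ideal with quotient $C_{\ell-1}$. As $C_0=0$, the algebra $C=C_n$ is quasi-hereditary, and so it has finite global dimension.

Every simple module $S(\ell)$ is a quotient of the $C$-module $\Delta_\ell$. Hence $I=\Ann\calf_n$ is contained in $\rad B$. By Theorem \ref{thm rigid}, $C$ is a rigid quotient, it has global dimension at most two, and $I/I^2\cong\Ext^2_C(DC,C)$. The remaining statements follow from Theorem \ref{thm potential}.
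\end{proof}

\begin{remark}
Some hypothesis on loops is needed. The algebra $B=k[x]/\langle x^2\rangle$ is Jacobian in characteristic different from three. Its only sincere quotients are $B$, which has infinite global dimension, and $k$, which is not rigid.
\end{remark}

\begin{example}
Let $B$ be as in Example \ref{ex cycle}. The order $1,2,3,4$ gives the modules
\[S(1),\quad S(2),\quad S(3),\quad\begin{smallmatrix}4\\1\\2\end{smallmatrix}\]
and the tilted algebra $B/\langle\gamma\rangle$. The order $1,3,2,4$ gives the modules
\[S(1),\quad S(3),\quad\begin{smallmatrix}2\\3\end{smallmatrix},\quad\begin{smallmatrix}4\\1\end{smallmatrix}\]
and the algebra $C'$, which is not triangular. For $C'$, the proof of Theorem \ref{thm potential} writes $W$ as $(\beta\gamma)(\delta\alpha)$ and produces $\Psi=-XY$.
\end{example}

\begin{example}\label{ex markov}
The term $\Psi$ cannot always be avoided by a better choice of $C$. Let $Q$ have three points and arrows $a_1,a_2\colon1\to2$, $b_1,b_2\colon2\to3$ and $c_1,c_2\colon3\to1$. The potential
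\[W=a_1b_1c_1+a_2b_2c_2-z,\qquad z=a_1b_2c_1a_2b_1c_2,\]
comes from the once-punctured torus and is non-degenerate \cite{L}.

Let $\lambda$ be the continuous linear form on $\kQ$ which equals $1$ on the rotations of the three cycles of $W$ and $0$ on all other paths. It vanishes on commutators. Let $a$ be an arrow and $p$ a path parallel to $a$. If $p=a$, then $\lambda(p\,\partial_aW)=1-1=0$. If $p\ne a$, then $\lambda$ vanishes on both terms of $p\,\partial_aW$, because the indices alternate along $z$. So $\lambda$ vanishes on the ideal generated by the cyclic derivatives, whereas $\lambda(W)=1$.

On the other hand, every potential $W_C=\sum_sX_s\,\partial_{X_s}W_C$ lies in the ideal generated by its cyclic derivatives. Up to cyclic equivalence, this property is preserved by right-equivalences and by removing trivial summands. Therefore no direct sum of $(Q,W)$ with a trivial quiver with potential is right-equivalent to any $(Q^+,W_C)$.
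\end{example}

\end{document}
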